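\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tens}{\otimes}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title[Unavoidable torsion for Severi-Brauer varieties]
{On the unavoidable torsion in Chow groups of Severi-Brauer varieties}
\author{Claude}
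\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Chow group of the Severi-Brauer variety of a central simple algebra has torsion whenever the index does not divide the square of the exponent. The algebra and the field are arbitrary, provided that the characteristic is prime to the index. More precisely, we find all systems of indices of tensor powers which force torsion in the topological filtration. For a fixed prime power exponent and index $n$, we show that the torsion subgroup always needs at least $n^{1-o(1)}$ generators. We also bound its annihilator in every codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a central simple algebra over a field $F$ and $X=\SB(A)$ its Severi-Brauer variety. Each Chow group of $X$ has rank one, so the main problem is to understand the torsion. It surjects onto the torsion of the graded group $\gr K(X)$ of the topological filtration on the Grothendieck ring. Merkurjev \cite{Mer} showed that the Chow group can have torsion. Karpenko \cite{Kar98} found torsion in codimension $2$ for \emph{generic} algebras, and Baek \cite{Baek} extended this to higher codimensions. For many generic algebras the Chow ring is known to coincide with $\gr K(X)$ \cite{Kar17}, \cite{KM}.

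These lower bounds use the equality of the topological and gamma filtrations of a generic variety, and the torsion they produce can disappear for other algebras with the same indices. For example, $\gr K(X)$ is torsion-free for a decomposable algebra of index $p^{2}$ and exponent $p$ \cite{Kar96}, and $\CH^{2}(X)$ can be torsion-free for any odd index and any admissible exponent \cite{Mac}. This is why torsion detects indecomposability. It leaves open whether torsion belongs only to sufficiently general algebras, or is forced by the indices alone.

In this paper we answer the question completely for $\gr K(X)$. Consider the condition
\begin{equation}\tag{$*$}\label{star}
\ind(A^{\tens a})\ \text{ divides }\ p^{2}\cdot\ind(A^{\tens pa})\quad\text{for all primes $p$ and all integers $a$.}
\end{equation}
Assume that $\chr F$ does not divide $\ind(A)$. If \eqref{star} fails, then $\gr K(X)$ and $\CH(X)$ have nontrivial torsion (Theorem \ref{main}). If \eqref{star} holds, then $\gr K(X)$ becomes torsion-free over a field extension which preserves the indices of all powers of $A$ (Theorem \ref{converse}). In particular, for every such algebra,
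\[
\CH(\SB(A))\ \text{ is torsion-free}\quad\Longrightarrow\quad \ind(A)\ \text{ divides }\ \exp(A)^{2}.
\]
Thus every algebra of exponent $p\neq\chr F$ and index at least $p^{3}$ gives torsion, even a tensor product of algebras of degree $p$. The converse is proved only for $\gr K(X)$: we do not know whether \eqref{star} also allows the whole Chow group to become torsion-free.

The unavoidable torsion is large. For a fixed exponent $p^{s}$ and index $p^{r}$ with $r$ large, it needs at least $p^{r}/r^{c}$ generators, where $c$ depends only on $p^{s}$ (Theorem \ref{size}). For $\gr K(X)$ this is optimal up to a power of $r$. In the other direction, $(d-1)!\exp(A)^{d}$ annihilates $\CH^{d}(X)_{\tors}$ for all $A$ and $d$ (Proposition \ref{ann}). The annihilators in \cite{Baek} require $d\leq p$ and a hypothesis on the indices.

Our method does not use the gamma filtration. We view $K(X)$ as a lattice of Hilbert polynomials and exhibit elements whose coefficients have larger denominators than the Todd class of a subvariety permits. The bound on these denominators is Haution's algebraic version \cite{Hau} of a theorem of Adams. For the constant term it is the familiar relation between the Euler characteristic and the index of a variety (see also \cite{ELW}). In the converse direction we develop the use of Segre embeddings in \cite{Kar96} and \cite{Baek}.

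Section \ref{sectorsion} contains the description by Hilbert polynomials and the existence of torsion. The converse is proved in Section \ref{secconverse}. Sections \ref{secsize} and \ref{secann} deal with the size and the annihilator of the torsion, respectively.

Throughout, $p$ is a prime, $v$ is the $p$-adic valuation, and $a_{+}=\max\{a,0\}$. The coefficient of $t^{j}$ in a polynomial $P$ is written $P[j]$. The degree of a cycle on a Severi-Brauer variety means its degree in the projective space over a splitting field.

\section{Torsion in the topological filtration of Severi-Brauer varieties}\label{sectorsion}

Let $A$ be a central simple $F$-algebra of degree $N$ and $X=\SB(A)$. Set
\[
\varphi(a)=v(\ind(A^{\tens a})),\qquad \alpha(k)=\varphi(p^{k}),\qquad r=\alpha(0),\qquad s=v(\exp(A)).
\]
The function $\varphi$ is subadditive, $\varphi(0)=0$, and $\varphi(a)=\alpha(v(a))$ for $a\neq 0$. By a theorem of Albert, $\alpha(0)>\alpha(1)>\cdots>\alpha(s)=0$. Condition \eqref{star} at the prime $p$ says that $\alpha(k-1)-\alpha(k)\leq 2$ for all $k\geq 1$.

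The \emph{Hilbert polynomial} of $\xi\in K(X)$ is $\chi(\xi\tens\cO(t))$, computed over a splitting field. Let
\[
H=\{P\in\Q[t]\ \mid\ \deg P<N\ \text{ and }\ v(P(a))\geq\varphi(a)\text{ for all }a\in\Z\},
\]
and let $\Lambda\supseteq H$ be the $\Z_{(p)}$-module defined in the same way with $0$ in place of $\varphi$. The following is a reformulation of Quillen's computation of $K(X)$.

\begin{lemma}\label{hilbert}
The Hilbert polynomial identifies $K(X)\tens\Z_{(p)}$ with $H$. Moreover, $v([\Lambda:H])=\sum_{a=1}^{N}\varphi(a)$.
\end{lemma}

\begin{proof}
By \cite[\S 8, Theorem 4.1]{Qui}, $K(X)$ embeds into the Grothendieck group of the projective space as the subgroup with basis $\ind(A^{\tens i})[\cO(-i)]$, $0\leq i<N$. So we must show that the polynomials $Q_{i}=p^{\varphi(i)}\binom{t-i+N-1}{N-1}$ form a basis of $H$.

For $a\neq 0$, the identity $a\binom{a+N-1}{N-1}=N\binom{a+N-1}{N}$ gives
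\[
v\tbinom{a+N-1}{N-1}\geq (r-v(a))_{+}\geq\varphi(a).
\]
Hence $v(Q_{i}(a))\geq\varphi(i)+\varphi(a-i)\geq\varphi(a)$ for all $a$, and $Q_{i}\in H$. We have $Q_{i}(a)=0$ for $0\leq a<i$ and $Q_{i}(i)=p^{\varphi(i)}$. Given $P\in H$, we can therefore subtract successively $\Z_{(p)}$-multiples of $Q_{0},\ldots,Q_{N-1}$ so that the result vanishes at $0,\ldots,N-1$, and is thus zero. The same argument shows that the $p^{-\varphi(i)}Q_{i}$ form a basis of $\Lambda$. As $\varphi(0)=\varphi(N)$, the formula for the index follows.
\end{proof}

Let $H_{i}\subseteq H$ consist of the polynomials of degree at most $i$. Let $T_{i}\subseteq H_{i}$ be the $\Z_{(p)}$-span of the Hilbert polynomials of closed subvarieties of $X$ of dimension at most $i$, so that $\gr K(X)\tens\Z_{(p)}=\bigoplus_{i}T_{i}/T_{i-1}$. The transfer from a splitting field of degree $\ind(A)$ gives $p^{r}H_{i}\subseteq T_{i}$. The map
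\[
T_{i}/T_{i-1}\longrightarrow H_{i}/H_{i-1}\simeq\Z_{(p)}
\]
therefore has kernel $(T_{i}/T_{i-1})_{\tors}$ and a finite cokernel, whose order we denote by $\beta_{i}$. By the snake lemma, $[H_{i}:T_{i}]\cdot|(T_{i}/T_{i-1})_{\tors}|=\beta_{i}\cdot[H_{i-1}:T_{i-1}]$. Since $T_{N-1}=H_{N-1}$, we recover Karpenko's formula \cite[Proposition 2]{Kar95} in the form
\begin{equation}\label{order}
\big|(\gr K(X)\tens\Z_{(p)})_{\tors}\big|=\beta_{0}\beta_{1}\cdots\beta_{N-1}.
\end{equation}
The canonical map $\CH(X)\to\gr K(X)$ is surjective and its kernel is torsion \cite[Example 15.3.6]{Ful}. Hence it is also surjective on torsion subgroups.

We use the following result \cite[Theorem 4.2]{Hau}, which rests on Gabber's alterations. Let $\tau_{j}:K(X)\to\CH_{j}(X)\tens\Q$ be the components of the Riemann-Roch map $\xi\mapsto\operatorname{ch}(\xi)\operatorname{td}(X)$. If $\chr F\neq p$ and $\xi$ is supported in dimension at most $i$, then for $j\leq i$ the class $p^{\lfloor (i-j)/(p-1)\rfloor}\tau_{j}(\xi)$ lies in the image of $\CH_{j}(X)\tens\Z_{(p)}$.

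\begin{lemma}\label{todd}
Assume that $\chr F\neq p$. Let $0\leq j\leq i<N$ and $P\in H_{i}$. Suppose that
\[
v(P[j])+\frac{i-j}{p-1}<v(Q[j])\quad\text{for all }Q\in H_{j}.
\]
Then $\beta_{l}>1$ for some $l$ with $j\leq l\leq i$.
\end{lemma}

\begin{proof}
Otherwise $H_{i}=T_{i}+H_{j-1}$. Elements of $H_{j-1}$ do not affect $P[j]$, so we may assume that $P\in T_{i}$. Let $\xi$ be the class with Hilbert polynomial $P$. By the Riemann-Roch theorem, $P[j]=\deg(\tau_{j}(\xi))/j!$. Thus $p^{\lfloor (i-j)/(p-1)\rfloor}j!\,P[j]$ is the degree of a $j$-dimensional cycle with coefficients in $\Z_{(p)}$. The corresponding combination $Q\in T_{j}$ of Hilbert polynomials has $Q[j]=p^{\lfloor (i-j)/(p-1)\rfloor}P[j]$, contrary to the hypothesis.
\end{proof}

We can now prove that torsion is forced when \eqref{star} fails.

\begin{theorem}\label{main}
Let $A$ be a central simple algebra over a field of characteristic different from $p$, and $X=\SB(A)$. If $\alpha(m-1)-\alpha(m)\geq 3$ for some $m\geq 1$, then both $\gr K(X)$ and $\CH(X)$ contain an element of order $p$.
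\end{theorem}

\begin{proof}
Take the least such $m$ and put $q=p^{m}$. Then
\begin{equation}\label{slopes}
m-1-k\ \leq\ \alpha(k)-\alpha(m-1)\ \leq\ 2(m-1-k)\qquad (0\leq k<m).
\end{equation}
In particular $r\geq m+2$, so $pq<N$. We apply Lemma \ref{todd} with $i=pq-2$, $j=q-2$, and
\[
P(t)=p^{\alpha(m-1)-3}\binom{t-1}{q-1}\binom{t-q-1}{pq-q-1}.
\]
This polynomial has degree $i$. Its roots are the integers $1,\ldots,pq-1$ other than $q$.

We first check that $P\in H$. If $v(a)\geq m$, then $v(P(a))\geq\alpha(m-1)-3\geq\alpha(m)\geq\varphi(a)$. For the remaining values, write
\begin{equation}\label{rewrite}
P(t)=p^{\alpha(m-1)-3}\cdot q(pq-q)\binom{pq}{q}\cdot\frac{1}{t(t-q)}\binom{t}{pq}.
\end{equation}
The integer $q(pq-q)\binom{pq}{q}$ has valuation $2m+1$. If $v(a)=k<m$, then also $v(a-q)=k$, and \eqref{slopes} gives
\[
v(P(a))\geq\alpha(m-1)-3+(2m+1)-2k\geq\alpha(k).
\]
Hence $P\in H_{i}$.

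Exactly $j=q-2$ roots of $P$ are divisible by $p$. The monic polynomial $P/P[i]$ is therefore congruent modulo $p$ to $t^{j}$ times a polynomial with nonzero constant term, so $v(P[j])=v(P[i])$. Since $v((pq)!)=q+v(q!)=q+m+v(j!)$, it follows from \eqref{rewrite} that
\[
v(j!\,P[j])=\alpha(m-1)-3+(2m+1)-(q+m).
\]
As $(i-j)/(p-1)=q$, we obtain
\begin{equation}\label{small}
v(j!\,P[j])+\frac{i-j}{p-1}=\alpha(m-1)+m-2.
\end{equation}

Now let $Q\in H_{j}$. Its $j$-th finite difference is
\[
j!\,Q[j]=\sum_{a=1}^{q-1}(-1)^{q-1-a}\binom{q-2}{a-1}Q(a).
\]
Here $\binom{q-2}{a-1}=\frac{a}{q-1}\binom{q-1}{a}$ has valuation at least $k=v(a)$, and $k<m$. By \eqref{slopes}, each term of the sum has valuation at least $k+\alpha(k)\geq\alpha(m-1)+m-1$. Comparing with \eqref{small}, we see that the hypothesis of Lemma \ref{todd} holds. The theorem follows from \eqref{order}.
\end{proof}

\begin{corollary}\label{periodindex}
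Assume that $\chr F$ does not divide $\ind(A)$. If $\CH(\SB(A))$ or $\gr K(\SB(A))$ is torsion-free, then $\ind(A)$ divides $\exp(A)^{2}$.
\end{corollary}

\begin{proof}
For each prime $p$ dividing $\ind(A)$, Theorem \ref{main} gives $r=\sum_{k=1}^{s}(\alpha(k-1)-\alpha(k))\leq 2s$.
\end{proof}

\begin{example}
Let $A$ be a division algebra of index $8$ and exponent $2$, with $\chr F\neq 2$. The polynomial in the proof is $P=(t-1)(t-3)$, whose values at odd integers are divisible by $8$. If $P$ were a combination of Hilbert polynomials of surfaces, curves and points, then Noether's formula would make $12P(0)=36$ the degree of a zero-cycle, up to an odd factor. But all such degrees are divisible by $8$. The topological filtration for a product of three quaternion algebras was studied in \cite{Kartri}, where the torsion is shown to have order at most $2$. So its order is exactly $2$ in that case.
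\end{example}

\section{Severi-Brauer varieties with torsion-free topological filtration}\label{secconverse}

In this section we show that the hypothesis of Theorem \ref{main} cannot be weakened as far as $\gr K(X)$ is concerned. The characteristic of $F$ is arbitrary.

For $i<\deg(A)$, let $\delta_{i}(A)$ be the least valuation of the degree of an $i$-dimensional cycle on $\SB(A)$. It depends only on the Brauer class of $A$. Indeed, the complement of $\SB(A)$, linearly embedded in a larger Severi-Brauer variety, is a vector bundle of rank $\deg(A)$ over a third one, so its Chow groups vanish in dimensions less than $\deg(A)$. Passing to matrix algebras, we may therefore define $\delta_{i}(A)$ for all $i\geq 0$.

We need two known estimates. The first is \cite[Lemma 3]{Kar95}:
\begin{equation}\label{chern}
\delta_{b-1}(A)\leq (r-v(b))_{+}\qquad (b\geq 1).
\end{equation}
To see this, we may assume by a transfer of degree prime to $p$ that $\ind(A)=p^{r}$, and also that $N\geq b$. Then $\cO(1)^{\oplus p^{r}}$ descends to a vector bundle $V$ on $X$. If $N-b=lp^{r}+j$ with $0\leq j<p^{r}$, the cycle $c_{p^{r}}(V)^{l}c_{j}(V)$ has dimension $b-1$ and degree $\binom{p^{r}}{j}$, of valuation $(r-v(b))_{+}$. The second estimate comes from pushing a product of cycles along the Segre embedding $\SB(B)\times\SB(C)\to\SB(B\tens C)$:
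\begin{equation}\label{segre}
\delta_{i+j}(B\tens C)\leq\delta_{i}(B)+\delta_{j}(C)+v\tbinom{i+j}{i}.
\end{equation}

Put $\sigma(k)=k+\alpha(k)$. Thus $r=\sigma(0)\geq\sigma(1)\geq\cdots\geq\sigma(s)=s$, and $\sigma(k)=k$ for $k\geq s$.

\begin{proposition}\label{decomposed}
Suppose that for each $1\leq\kappa\leq s$ the algebra $A$ is Brauer equivalent to a product $B_{\kappa}\tens C_{\kappa}$ with $v(\ind(B_{\kappa}))\leq\kappa$ and $v(\ind(C_{\kappa}))\leq\sigma(\kappa)$. Then $\gr K(\SB(A))$ has no $p$-torsion.
\end{proposition}

\begin{proof}
Write $\delta_{i}=\delta_{i}(A)$. In the $i$-th quotient of the filtration of $\Lambda$ by degree, the image of $T_{i}$ has index $p^{\delta_{i}}$. Hence $\sum_{i}\delta_{i}=v([\Lambda:H])+\sum_{i}v(\beta_{i})$. By Lemma \ref{hilbert} and \eqref{order}, it suffices to prove that
\begin{equation}\label{goal}
\sum_{i=0}^{N-1}\delta_{i}\leq\sum_{b=1}^{N}\varphi(b).
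\end{equation}

For $s\leq l<r$, let $\kappa(l)$ be the least $k$ with $\sigma(k)\leq l$. Then $1\leq\kappa(l)\leq s$. Let $\Pi$ be the set of pairs $(l,b)$ such that
\[
s\leq l<r,\qquad 1\leq b\leq N,\qquad \kappa(l)\leq v(b)\leq l.
\]
Given $(l,b)\in\Pi$, put $\kappa=\kappa(l)$ and $i=b+p^{\kappa}-2$. Both $b$ and $N$ are divisible by $p^{\kappa}$, and $b\neq N$, so $i<N$. The integer
\[
\binom{i}{p^{\kappa}-1}=\frac{b}{p^{\kappa}-1}\prod_{a=1}^{p^{\kappa}-2}\frac{b+a}{a}
\]
has valuation $v(b)$. By \eqref{chern} and \eqref{segre},
\[
\delta_{i}\leq\delta_{p^{\kappa}-1}(B_{\kappa})+\delta_{b-1}(C_{\kappa})+v(b)\leq(\sigma(\kappa)-v(b))_{+}+v(b)\leq l.
\]
The pairs which give the same $i$ have distinct values of $l$, all satisfying $\delta_{i}\leq l<r$. So there are at most $r-\delta_{i}$ of them. Moreover $i+1$ is prime to $p$, so the bound \eqref{chern} for this $\delta_{i}$ is just $r$. Using \eqref{chern} in the other dimensions, we get
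\[
\sum_{i=0}^{N-1}\delta_{i}\leq\sum_{b=1}^{N}(r-v(b))_{+}-|\Pi|.
\]
Fix $b$ with $k=v(b)<r$. Then $(l,b)\in\Pi$ if and only if $\sigma(k)\leq l<r$. Thus $b$ contributes $(r-k)-(r-\sigma(k))=\varphi(b)$ to the right-hand side. If $v(b)\geq r$, it contributes $0=\varphi(b)$. This proves \eqref{goal}.
\end{proof}

To produce these decompositions we use a standard construction.

\begin{lemma}\label{cyclic}
For any $l\geq 1$ there are a field extension $F'/F$ and a central simple $F'$-algebra $B$ of degree $l$ such that
\[
\ind(D_{F'}\tens B^{\tens a})=\ind(D)\cdot l/\gcd(l,a)
\]
for all central simple $F$-algebras $D$ and all $a\in\Z$.
\end{lemma}

\begin{proof}
Let $\Z/l\Z$ permute the variables of $E=F(x_{1},\ldots,x_{l})$ cyclically. Let $E_{0}$ be the fixed field and $\psi$ a faithful character of $\operatorname{Gal}(E/E_{0})$. Take $F'=E_{0}((z))$ and the cyclic algebra $B=(\psi,z)$. By Nakayama's index formula (see \cite[Theorem 5.15]{JW}), the index in question is the order of $a\psi$ times the index of $D$ over the subfield of $E$ defined by $a\psi$. The latter index is $\ind(D)$, as $E/F$ is purely transcendental.
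\end{proof}

\begin{theorem}\label{converse}
Let $A$ be a central simple $F$-algebra satisfying \eqref{star}. Then there is a field extension $E/F$ such that $\ind(A_{E}^{\tens a})=\ind(A^{\tens a})$ for all $a$ and $\gr K(\SB(A_{E}))$ is torsion-free.
\end{theorem}

\begin{proof}
A decomposition as in Proposition \ref{decomposed} persists under any extension preserving the indices of the powers of $A$. Only finitely many pairs $(p,\kappa)$ are involved, so it suffices to treat one of them.

Let $D$ be the $p$-primary component of $A$. Apply Lemma \ref{cyclic} twice, to obtain algebras $B$ and $C$ of degrees $p^{\kappa}$ and $p^{\sigma(\kappa)}$ over an extension $F'$. Let $E$ be the function field of $\SB(D_{F'}^{\mathrm{op}}\tens B\tens C)$. Over $E$ the algebra $D$ is Brauer equivalent to $B\tens C$. After absorbing the other primary components of $A$ into $C$, we have the required decomposition.

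It remains to check the indices. The formula of Schofield and Van den Bergh \cite{SV} states that the index of an algebra $D'$ over the function field of $\SB(R)$ is $\gcd_{a}\ind(D'\tens R^{\tens a})$. It shows that the parts prime to $p$ are unchanged, and together with Lemma \ref{cyclic} it gives
\[
v(\ind(A_{E}^{\tens j}))=\min_{a}\big\{\varphi(j-a)+(\kappa-v(a))_{+}+(\sigma(\kappa)-v(a))_{+}\big\}.
\]
We have $\alpha(k)\leq(\kappa-k)_{+}+(\sigma(\kappa)-k)_{+}$ for every $k$. For $k\leq\kappa$ this reads $\alpha(k)\leq\alpha(\kappa)+2(\kappa-k)$, which follows from \eqref{star}. For $k\geq\kappa$ it holds because $\alpha$ decreases strictly until it reaches $0$. Hence each term in the minimum is at least $\varphi(j-a)+\varphi(a)\geq\varphi(j)$, as desired.
\end{proof}

\begin{corollary}
Let $n$ be a positive integer and $e$ a divisor of $n$. There is a division algebra $A$ of index $n$ and exponent $e$, over some field of characteristic prime to $n$, with $\gr K(\SB(A))$ torsion-free if and only if $n$ divides $e^{2}$.
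\end{corollary}

\begin{proof}
The condition is necessary by Corollary \ref{periodindex}. Conversely, apply Lemma \ref{cyclic} over $\Q$ with $l=e$ and then with $l=n/e$. The tensor product of the two algebras has index $n$, has exponent $e$ because $n/e$ divides $e$, and satisfies \eqref{star}. Now use Theorem \ref{converse}.
\end{proof}

\section{The size of the torsion of Severi-Brauer varieties}\label{secsize}

In this section $A$ is a division algebra of degree $N=p^{r}$ and exponent $e=p^{s}>1$. We shall apply Lemma \ref{todd} on many disjoint intervals $[j,i]$. For this we construct a basis of $H$ by a weighted form of Bhargava's $p$-orderings \cite{Bha}.

The letters $x,y$ range over $\{0,\ldots,e-1\}$. Note that $\varphi(a)$ depends only on $a$ modulo $e$. For a vector $\mu=(\mu_{x})$ of nonnegative integers, put
\[
R_{\mu}(t)=\prod_{x}\prod_{0\leq l<\mu_{x}}(t-x-el)
\]
and
\begin{align*}
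W_{x}(\mu)&=v(R_{\mu}(x+e\mu_{x}))-\varphi(x)\\
&=\sum_{y}\min\{v(x-y),s\}\,\mu_{y}+v(\mu_{x}!)-\varphi(x).
\end{align*}
Start with $\mu(0)=0$. Given $\mu(i)$, let $\nu_{i}=\min_{x}W_{x}(\mu(i))$ and choose an $x$ attaining the minimum. Put $a_{i}=x+e\mu_{x}(i)$, and obtain $\mu(i+1)$ by adding $1$ to the coordinate $x$. Then $R_{\mu(i)}=\prod_{l<i}(t-a_{l})$, and the sequence $\nu_{i}$ is nondecreasing. Set $P_{i}=p^{-\nu_{i}}R_{\mu(i)}$.

\begin{lemma}\label{ordering}
For $i<N$, the polynomials $P_{0},\ldots,P_{i}$ form a basis of $H_{i}$. If $\mu_{x}(i)>0$, then $W_{x}(\mu(i))\leq\nu_{i}+s+v(\mu_{x}(i))$.
\end{lemma}

\begin{proof}
A product of $l$ consecutive integers is divisible by $l!$. Hence $v(R_{\mu}(a))\geq W_{x}(\mu)+\varphi(x)$ for all $a\equiv x\pmod e$, and so $P_{i}\in H_{i}$. We have $P_{i}(a_{l})=0$ for $l<i$ and $v(P_{i}(a_{i}))=\varphi(a_{i})$. As in Lemma \ref{hilbert}, it follows that any polynomial $P$ of degree at most $i$ with $v(P(a_{l}))\geq\varphi(a_{l})$ for $l\leq i$ is a $\Z_{(p)}$-combination of $P_{0},\ldots,P_{i}$. This proves the first statement.

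Let $\mu'$ be obtained from $\mu(i)$ by subtracting $1$ from the coordinate $x$. The polynomial $p^{-W_{x}(\mu')}R_{\mu'}$ vanishes at all of $a_{0},\ldots,a_{i-1}$ except $x+e\mu'_{x}$, where its valuation is $\varphi(x)$. It is therefore a $\Z_{(p)}$-combination of $P_{0},\ldots,P_{i-1}$. Comparing leading coefficients gives $W_{x}(\mu')\leq\nu_{i-1}\leq\nu_{i}$. Finally, $W_{x}(\mu(i))=W_{x}(\mu')+s+v(\mu_{x}(i))$.
\end{proof}

\begin{theorem}\label{size}
For each prime power $e=p^{s}>1$ there is a constant $c$ with the following property. Let $A$ be any division algebra of exponent $e$ and index $p^{r}$, $r\geq c$, over a field of characteristic different from $p$. Then neither $\CH(\SB(A))_{\tors}$ nor $\gr K(\SB(A))_{\tors}$ can be generated by fewer than $p^{r}/r^{c}$ elements.
\end{theorem}

\begin{proof}
All implied constants depend only on $e$, and $r$ is assumed to be large in terms of $e$. Let $S(l)$ be the sum of the digits of $l$ in base $p$. Then $v(l!)=(l-S(l))/(p-1)$ and $S(l-1)=S(l)-1+(p-1)v(l)$. Consider the symmetric $e\times e$ matrix
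\[
L=\big(\min\{v(x-y),s\}\big)_{x,y}+\frac{1}{p-1}\,\mathrm{Id}.
\]
Its first summand is the sum, over $1\leq k\leq s$, of the matrices of the relations $x\equiv y\pmod{p^{k}}$. Hence $L$ is positive definite. Also, $L$ multiplies by $e/(p-1)$ any vector whose coordinates depend only on $x$ modulo $p$, such as $\one=(1,\ldots,1)$. For $\mu=\mu(i)$, the definition of $\nu_{i}$ and Lemma \ref{ordering} give
\begin{equation}\label{potential}
\frac{S(\mu_{x})}{p-1}\leq (L\mu)_{x}-\nu_{i}-\varphi(x)\leq\frac{S(\mu_{x}-1)}{p-1}+O(1),
\end{equation}
where the second inequality requires $\mu_{x}>0$.

\smallskip

{\it Step 1: a rough estimate.} We claim that
\begin{equation}\label{rough}
\mu_{x}(i)=i/e+O(r)\qquad (N/4\leq i<N).
\end{equation}
Put $z=\mu-(i/e)\one$, which is orthogonal to $\one$. By \eqref{potential}, $(L\mu)_{x}\geq\nu_{i}$ for all $x$, and $(L\mu)_{x}\leq\nu_{i}+O(r)$ if $\mu_{x}>0$. Therefore
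\[
\langle Lz,z\rangle=\langle L\mu,z\rangle=\sum_{x}\mu_{x}(L\mu)_{x}-\frac{i}{e}\sum_{x}(L\mu)_{x}=O(ir).
\]
Thus $z=O(\sqrt{ir})$, and all $\mu_{x}$ are positive. Now \eqref{potential} shows that $Lz$ is within $O(r)$ of a multiple of $\one$. As $Lz$ is orthogonal to $\one$, we get $z=O(r)$.

\smallskip

{\it Step 2: a finer estimate.} Let $J=\lceil\gamma\log_{p}r\rceil$, where $\gamma\geq 3$ will be chosen in terms of $e$. The implied constants below do not depend on $\gamma$. Fix an integer $M$ with
\begin{equation}\label{choiceM}
v(M)=J,\qquad N/2\leq eM\leq 3N/4.
\end{equation}
For $w=O(r^{2})$ we have $|w|<p^{J}$. So $S(M+w)-S(M)$ is $O(\log r)$ if $w\geq 0$, and is $(p-1)J+O(\log r)$ if $w<0$. Suppose that $|i-eM|\leq r^{2}$, and put
\[
E_{x}(i)=(L\mu(i))_{x}-\nu_{i}-\varphi(x)-\frac{S(M)}{p-1}.
\]
By \eqref{potential} and \eqref{rough},
\begin{equation}\label{jump}
J\cdot[\mu_{x}(i)<M]-O(\log r)\leq E_{x}(i)\leq J\cdot[\mu_{x}(i)\leq M]+O(\log r),
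\end{equation}
where a bracket is $1$ if the condition in it holds and $0$ otherwise. In particular $E_{x}(i)=O(J)$. Regard $\varphi$ as a vector, and let $u$ be the vector orthogonal to $\one$ such that $Lu-\varphi$ is a multiple of $\one$. As in Step 1, we obtain
\begin{equation}\label{fine}
\mu_{x}(i)=i/e+u_{x}+O(J)\qquad (|i-eM|\leq r^{2}).
\end{equation}

Multiplication by units modulo $e$ preserves $L$ and $\varphi$, so $u_{y}=u_{1}$ for all $y$ prime to $p$. Let $\eta_{y}=1$ for these $y$ and $\eta_{y}=1-p$ for the others. Then $\eta$ is orthogonal to $\one$ and $L\eta=\frac{e}{p-1}\eta$, whence
\[
e(p-1)u_{1}=\langle u,\eta\rangle=\frac{p-1}{e}\langle\varphi,\eta\rangle=\frac{(p-1)^{2}}{e}\sum_{p\,\mid\, y}(r-\varphi(y)).
\]
Since $\varphi\leq r$ and $\varphi(0)=0$, we have $u_{1}\geq r/e^{2}$.

\smallskip

{\it Step 3: the interval attached to $M$.} Choose $x$ with $u_{x}\leq 0$, and let $i$ be the first index with $\mu_{x}(i)=M+1$. By \eqref{rough}, $i=eM+O(r)$. By \eqref{fine}, for $y$ prime to $p$ we have
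\[
\mu_{y}(i)-M=u_{1}-u_{x}+O(J)\geq r/(2e^{2}).
\]
Put $w=\sum_{p\,\nmid\, y}(\mu_{y}(i)-M)$ and $j=i-w$. Then $w\geq r/(2e^{2})$ and $w=O(r)$. By \eqref{fine} again,
\[
\mu_{y}(i)-\mu_{y}(j)=w/e+O(J)\geq 2\qquad\text{for all }y.
\]
Consequently the set $\{y\mid\mu_{y}(j)<M\}$ contains the set $\{y\mid\mu_{y}(i)\leq M\}$. It also contains $x$, which is not in the second set. We now average over $y$ the lower bound in \eqref{jump} at $j$ and the upper bound at $i$. Since the coordinates of $L\mu(i)$ have average $i/(p-1)$, and similarly for $j$, this gives
\[
\nu_{i}-\nu_{j}\geq\frac{i-j}{p-1}+\frac{J}{e}-O(\log r).
\]
We fix $\gamma$ so large that the right-hand side exceeds $(i-j)/(p-1)$.

The coefficient $R_{\mu(i)}[j]$ is the coefficient of $t^{w}$ in
\[
\prod_{l<i}(1-a_{l}t)\equiv(1-t^{p-1})^{Me/p}\prod_{p\,\nmid\, y}(1-yt)^{\mu_{y}(i)-M}\pmod p.
\]
Modulo $p$, the first factor on the right is a polynomial in $t^{p^{J}}$ with constant term $1$, and the remaining product has degree exactly $w<p^{J}$. So this coefficient is prime to $p$. Hence
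\[
v(P_{i}[j])+\frac{i-j}{p-1}=-\nu_{i}+\frac{i-j}{p-1}<-\nu_{j}.
\]
By Lemma \ref{ordering}, $v(Q[j])\geq-\nu_{j}$ for all $Q\in H_{j}$. Lemma \ref{todd} now gives an index $l=eM+O(r)$ with $\beta_{l}>1$.

\smallskip

{\it Step 4: counting.} At least $N/r^{\gamma+1}$ integers $M$ satisfy \eqref{choiceM}. They differ by at least $p^{J}\geq r^{3}$, so the corresponding indices $l$ are distinct. By \eqref{order}, the order of $\gr K(X)_{\tors}$ has valuation at least $N/r^{\gamma+1}$. This group is annihilated by $p^{r}$, so it needs at least $N/r^{\gamma+2}$ generators. The same holds for $\CH(X)_{\tors}$, which surjects onto it.
\end{proof}

\begin{remark}
Each $\beta_{i}$ divides $p^{r}$, so by \eqref{order} the group $\gr K(X)_{\tors}$ is always generated by $rp^{r}$ elements. Thus, for a fixed exponent, the numbers of generators for a generic algebra and for any other algebra of the same index agree up to a power of $r$.
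\end{remark}

\section{Annihilators of the torsion in arbitrary codimension}\label{secann}

We finish with an upper bound, valid in any characteristic. Here $T^{d}(X)\subseteq K(X)$ denotes the integral topological filtration indexed by codimension, and $T^{d/d+1}(X)$ its quotients.

\begin{proposition}\label{ann}
Let $A$ be a central simple algebra of exponent $e$, $X=\SB(A)$, and $d\geq 1$. Then $e^{d}$ annihilates $T^{d/d+1}(X)_{\tors}$, and $(d-1)!\,e^{d}$ annihilates $\CH^{d}(X)_{\tors}$.
\end{proposition}

\begin{proof}
We view $K(X)$ as a subring of $\Z[x]/(x-1)^{N}$, where $x=[\cO(1)]$. Let $\xi\in T^{d}(X)$ have a torsion class in $T^{d/d+1}(X)$. This class vanishes over a splitting field, so $\xi=(x-1)^{d+1}g(x)$ with $g\in\Z[x]$. The Adams operation $\psi^{e}$ gives $\psi^{e}(\xi)=(x^{e}-1)^{d+1}g(x^{e})$. Since $\cO(e)$ descends to a line bundle on $X$, this element lies in $T^{d+1}(X)$. On the other hand, $\psi^{e}$ acts on $T^{d/d+1}(X)$ as multiplication by $e^{d}$ \cite[Proposition 5.3]{GS}. This proves the first assertion. The second follows because $(d-1)!$ annihilates the kernel of $\CH^{d}(X)\to T^{d/d+1}(X)$ \cite[Example 15.3.6]{Ful}.
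\end{proof}

\begin{example}
Let $e$ be a power of $p$ and $2\leq d\leq p$. As the torsion is $p$-primary, $e^{d}$ annihilates $\CH^{d}(X)_{\tors}$ for every algebra of exponent $e$. This may be compared with the annihilator $e^{d(d-1)/2}$ obtained for particular algebras in \cite[Example 4.3]{Baek}. By \cite[Corollary 3.1]{Baek}, a generic algebra of exponent $e$ and sufficiently large index gives an element of order $e^{d-1}$. So in this range the bound is optimal up to one factor $e$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Baek} S.~Baek, \emph{On the torsion of Chow groups of Severi-Brauer varieties}, arXiv:1206.2704.

\bibitem{Bha} M.~Bhargava, \emph{$P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings}, J. Reine Angew. Math. \textbf{490} (1997).

\bibitem{ELW} H.~Esnault, M.~Levine, and O.~Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristic of coherent sheaves}, J. Algebraic Geom. \textbf{24} (2015).

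\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GS} H.~Gillet and C.~Soul\'e, \emph{Intersection theory using Adams operations}, Invent. Math. \textbf{90} (1987).

\bibitem{Hau} O.~Haution, \emph{Integrality of the Chern character in small codimension}, Adv. Math. \textbf{231} (2012); arXiv:1103.4084.

\bibitem{JW} B.~Jacob and A.~Wadsworth, \emph{Division algebras over Henselian fields}, J. Algebra \textbf{128} (1990).

\bibitem{Kar95} N.~Karpenko, \emph{On topological filtration for Severi-Brauer varieties}, Proc. Sympos. Pure Math. \textbf{58.2} (1995).

\bibitem{Kar96} N.~Karpenko, \emph{On topological filtration for Severi-Brauer varieties II}, Amer. Math. Soc. Transl. Ser. 2 \textbf{174} (1996).

\bibitem{Kartri} N.~Karpenko, \emph{On topological filtration for triquaternion algebra}; see also \cite[\S 3]{Baek}.

\bibitem{Kar98} N.~Karpenko, \emph{Codimension $2$ cycles on Severi-Brauer varieties}, $K$-Theory \textbf{13} (1998).

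\bibitem{Kar17} N.~Karpenko, \emph{Chow groups of some generically twisted flag varieties}, Ann. $K$-Theory \textbf{2} (2017).

\bibitem{KM} N.~Karpenko and E.~Mackall, \emph{On the $K$-theory coniveau epimorphism for products of Severi-Brauer varieties}, Ann. $K$-Theory \textbf{4} (2019).

\bibitem{Mac} E.~Mackall, \emph{Codimension two cycles on Severi-Brauer varieties and decomposability}, Manuscripta Math. \textbf{165} (2021).

\bibitem{Mer} A.~Merkurjev, \emph{Certain $K$-cohomology groups of Severi-Brauer varieties}, Proc. Sympos. Pure Math. \textbf{58.2} (1995).

\bibitem{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem{SV} A.~Schofield and M.~Van den Bergh, \emph{The index of a Brauer class on a Brauer-Severi variety}, Trans. Amer. Math. Soc. \textbf{333} (1992).

\end{thebibliography}

\end{document}
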